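\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}

\title{\bf Planar Graphs and the Limits of\\ Harnack's and Viro's Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that two classical constructions of maximal real curves break down in
high dimension. In large degree, iterating Harnack's method yields no maximal
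projective hypersurface of dimension at least seven, and no maximal complete
intersection of codimension at least four and positive dimension. In a product
of many projective spaces of comparable dimension, no primitive patchwork of
large degree is maximal, whatever the triangulation and the signs.
\end{abstract}

\section{Introduction}

The total Betti number of the real part of a variety, with coefficients in
$\FF$, is at most that of its complex part. This is the Smith--Thom inequality,
and a variety that attains it is {\em maximal}. For curves, maximality is a
planarity condition: the quotient of the Riemann surface by complex conjugation
must be a sphere with holes. Haas \cite{Haas} turned this into a criterion for
patchworked curves; see also \cite{BBR}. Kummer, Sturmfels and Vlad \cite{KSV}
proved that a graph curve deforms to a maximal Mumford curve exactly when its
graph is planar.

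There are two standard ways to build maximal plane curves of every degree.
Harnack \cite{Har} raises the degree by one, by adding a fixed line and
smoothing the union. Viro's primitive patchworking glues linear pieces along a
unimodular triangulation of the Newton polygon. It yields maximal Mumford curves
for every polygon. Both methods make sense for hypersurfaces and complete
intersections of any dimension \cite{Stu, Vir}.

It has long been expected that these methods continue to give maximal varieties.
Viro \cite{Vir} constructed maximal surfaces of every degree in $\PP^3$.
Itenberg and Viro \cite{IV} constructed hypersurfaces in $\PP^n$ that are
maximal up to lower order terms in the degree, and Bertrand \cite{Ber} did the
same in toric varieties. Exactly maximal hypersurfaces and complete
intersections of all degrees and dimensions have been announced by Itenberg and
Viro. This statement is quoted in \cite{DIK, Dem1, Dem2, Ler}, but to our
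knowledge its proof is not public. Demory \cite{Dem1} treats threefolds of even
degree in $\PP^4$.

In this article we prove that each method has a limit. A {\em Harnack step}
replaces an equation $F$ of a complete intersection by
\begin{equation}\label{eq:step}
 x\cdot F \,+\, \epsilon\cdot G ,
\end{equation}
where $x$ is a linear form and $\epsilon>0$ is small. The topology of the outcome
is governed by auxiliary complete intersections in the hyperplane $\{x=0\}$. We
say that a variety is of {\em Harnack type} if it is made by such steps, and the
auxiliary varieties are made in the same way. The precise notion is
Definition~\ref{def:type}. The forms $G$ are arbitrary, and each auxiliary
variety may use its own hyperplane. No toric structure is assumed.

\begin{theorem}\label{thm:harnack}
Let $X\subset\PP^{m+r}$ be a smooth real complete intersection of dimension
$m\ge1$, whose $r$ equations have degree at least $10+\lfloor m/2\rfloor$.
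Suppose that $\,r+\lfloor (m-1)/2\rfloor\ge4$. If $X$ is of Harnack type, then
$X$ is not maximal. This applies to hypersurfaces in $\PP^n$ for all $n\ge 8$,
and to curves in $\PP^n$ for all $n\ge5$.
\end{theorem}

\begin{example}[$n=8$]
Suppose that (\ref{eq:step}) defines a maximal hypersurface in $\PP^8$. Its
middle cohomology has that of the fivefold $\{x=F=G=0\}\subset\PP^7$ as a
subquotient. Two further steps lead to a threefold in $\PP^6$, and then to a
maximal curve in $\PP^5$. That curve contains a chain of curves in $\PP^4$, and a
link of the chain is attached to the rest along two divisors. We next find a
curve in $\PP^3$ with three such divisors, and a plane curve with four. The plane
curve contains three consecutive lines, and three of the four divisors meet all
of them. This is the Kuratowski graph $K_{3,3}$.
\end{example}

Our second theorem concerns patchworking, and it has no inductive hypothesis.
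Bertrand \cite{Ber} found singular toric varieties without maximal
hypersurfaces. This leaves the question whether every {\em smooth} lattice
polytope carries a maximal primitive patchwork, or equivalently, whether the
bounds of Renaudineau and Shaw \cite{RS} on the individual Betti numbers can
always be attained together. The answer is negative already for cubes.

\begin{theorem}\label{thm:viro}
There is an absolute constant $c>0$ with the following property. Consider a
product $\PP^{a_1}\times\cdots\times\PP^{a_k}$ of dimension $n$, where
$1\le a_i\le cn$ for all $i$. If $\,\min(d_1,\ldots,d_k)$ is sufficiently large
in terms of $n$, then no primitive patchwork of multidegree $(d_1,\ldots,d_k)$ is
maximal. This holds for every unimodular triangulation, regular or not, and for
every choice of signs. In particular, it holds in $(\PP^1)^n$ for all large $n$.
\end{theorem}

Our proof gives $c=10^{-11}$, which we have not optimized. Both theorems are
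about constructions. We do not decide whether maximal members of these families
exist, and we do not exclude maximal patchworks in $\PP^n$ that are not of
Harnack type. Theorem~\ref{thm:harnack} thus does not contradict the statement
announced by Itenberg and Viro. It shows that a proof of that statement must
leave Harnack's induction.

The closest earlier obstruction is due to Pasquereau \cite{Pas}. He uses
planarity to exclude maximal T-curves of high codimension, where all equations
share one triangulation. Theorem~\ref{thm:harnack} is also related to Mikhalkin's
work \cite{Mik} on the number of lines with respect to which a plane curve can be
in maximal position. Chenal \cite{Che} characterized the primitive patchworks
with the largest number of components allowed by \cite{RS}. Our parity condition
in Section~\ref{sec4} is of the same kind, but it involves all homological
degrees.

Section~\ref{sec2} defines Harnack type and reduces Theorem~\ref{thm:harnack} to
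curves. Section~\ref{sec3} finds the graph $K_{3,3}$. In Section~\ref{sec4} we
show that certain faces of a maximal patchwork lie in few simplices. In
Section~\ref{sec5} we show that most simplices contain such a face, and we derive
Theorem~\ref{thm:viro} by counting. All homology and cohomology has coefficients
in $\FF$.

\section{Harnack Steps and Marked Curves}\label{sec2}

All forms are real. Nonzero constants are allowed as forms of degree zero. A
complete intersection $V(F_1,\ldots,F_r)\subset\PP^N$ is {\em smooth} if its
Jacobian has rank $r$ at all its complex points. Two of them are {\em isotopic}
if they are joined by a path of smooth real complete intersections. They are then
diffeomorphic in a way that respects complex conjugation.

Fix a smooth $X'=V(F_1,\ldots,F_r)$, an index $i$, a linear form $x$, and a form
$G$ of degree $\deg F_i+1$. In the hyperplane $V(x)=\PP^{N-1}$ we consider
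\[
 Y=V(x,\,F_l:l\ne i),\qquad D=Y\cap V(F_i),\qquad Z=D\cap V(G).
\]
We call these the {\em floor}, the {\em seam} and the {\em core}, and we require
them to be smooth complete intersections. The {\em Harnack step along $x$}
replaces $F_i$ by $xF_i+\epsilon G$. Here $\epsilon>0$ is sufficiently small in
terms of all data chosen so far. The outcome $X$ is a smoothing of $X'\cup Y$.

When $X$ is a curve, what matters about the floor is the position of the zeros of
$F_i$ and $G$ on it. A {\em marked curve} $(C;h_1,\ldots,h_k)$ is a smooth
complete intersection curve $C$ together with forms $h_j$, called {\em marks},
whose zeros on $C(\CC)$ are simple and pairwise disjoint. Isotopies of marked
curves must preserve this condition. There are two kinds of steps along $x$.
\begin{itemize}
\item A {\em step on an equation} is a Harnack step as above, with the marks left
unchanged. We require $(Y;F_i,G,h_1,\ldots,h_k)$ to be a marked curve. This is
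the {\em marked floor}.
\item A {\em step on a mark} replaces one mark $h_j$ by $xh_j+\epsilon G$. We
require that $x$ has simple zeros on $C$, at which neither $G$ nor any mark
vanishes.
\end{itemize}
In both cases the outcome is again a marked curve.

\begin{definition}\label{def:type}
Every marked line $\PP^1$ is of {\em Harnack type}. A marked curve in $\PP^N$,
$N\ge2$, is of Harnack type if it is isotopic to the outcome of a sequence of
steps along one linear form $x$, applied to an arbitrary marked curve, where at
least three steps are on equations and all marked floors are of Harnack type.
This includes the case of no marks. A smooth complete intersection of dimension
$m\ge2$ is of Harnack type if it is isotopic to the outcome of a Harnack step
whose seam (for $m$ even) or core (for $m$ odd) is of Harnack type.
\end{definition}

Harnack's plane curves of degree at least three are the basic example. The
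definition is also modeled on patchworks in which the Newton polytopes are cut
into slabs by parallel lattice hyperplanes, the slabs are cut again, and so on.

Complex conjugation acts trivially on the cohomology of a maximal variety; see
for instance \cite[Section~2]{Fu}. This property descends along Harnack steps.

\begin{lemma}\label{lem:descent}
Let $X$ be the outcome of a Harnack step, with $m=\dim X\ge2$ and $\deg F_i\ge1$.
Suppose that conjugation acts trivially on $H^m(X(\CC))$. If $m$ is odd, then it
acts trivially on $H^{m-2}(Z(\CC))$. If $m$ is even, then it acts trivially on
$H^{m-1}(D(\CC))$.
\end{lemma}

\begin{proof}
We identify varieties with their complex points. Near $\epsilon=0$, the total
space of the family is singular only along $Z\times\{0\}$, where $x,F_i,G,\epsilon$
are part of a local coordinate system. Blowing up the ideal $(x,\epsilon)$ gives
a real semistable family. Its special fiber is $X_0=X'\cup_D\widetilde Y$, where
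$\widetilde Y$ is the blow-up of $Y$ along $Z$.

The collapsing map $X\to X_0$ of \cite{Cle} is a homeomorphism away from $D$ and
a circle bundle over $D$. When built from invariant tubular neighborhoods, it
commutes with conjugation. Its Leray spectral sequence gives the equivariant
exact sequence
\begin{equation}\label{eq:leray}
 H^{m-2}(D)\to H^m(X_0)\to H^m(X)\to H^{m-1}(D)\to H^{m+1}(X_0).
\end{equation}
We also have $H^q(\widetilde Y)=H^q(Y)\oplus H^{q-2}(Z)$. Recall that a smooth
complete intersection of even dimension has no cohomology in odd degrees.

Let $m$ be odd. Then $H^{m-2}(D)=H^m(D)=0$. By (\ref{eq:leray}), the group
$H^m(X_0)$ injects into $H^m(X)$. By Mayer--Vietoris, it surjects onto
$H^m(\widetilde Y)$. Hence $H^{m-2}(Z)$ is an equivariant subquotient of $H^m(X)$.

Let $m$ be even. Then $H^{m+1}(X')=H^{m+1}(\widetilde Y)=0$. On the summand
$H^{m-2}(Z)$, the restriction $H^m(\widetilde Y)\to H^m(D)$ is the Gysin map,
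which is onto by the Lefschetz hyperplane theorem. So Mayer--Vietoris gives
$H^{m+1}(X_0)=0$. By (\ref{eq:leray}), the group $H^{m-1}(D)$ is an equivariant
quotient of $H^m(X)$.
\end{proof}

\section{Planarity of Marked Curves}\label{sec3}

We attach a two-dimensional complex $K(C;h)$ to a marked curve
$(C;h_1,\ldots,h_k)$. Remove from $C(\CC)$ a conjugation-invariant family of
small open discs, one around each zero of each mark. Take the quotient by
conjugation. The boundary circles of the discs become arcs or circles in this
surface, and we call these {\em rims}. For each mark $h_j$, add a new vertex
$v_j$, and join it by an edge to an inner point of each rim that comes from a
zero of $h_j$.

The homeomorphism type of $K(C;h)$ is invariant under isotopy. We call the marked
curve {\em planar} if $K(C;h)$ embeds in the $2$-sphere. A maximal curve without
marks is planar. Indeed, its quotient has Euler characteristic $1-g$ and $g+1$
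boundary circles, so capping these circles gives a sphere.

The next result says that passing to a floor increases the number of marks, and
that there is room for only three.

\begin{proposition}\label{prop:marks}
Let $(C;h)$ be a planar marked curve of Harnack type in $\PP^N$, $N\ge2$. Suppose
that its equations have degree at least $\delta\ge7$, and that it has $\kappa$
nonconstant marks. Then $\kappa\le3$. Moreover, there is a planar marked curve of
Harnack type in $\PP^{N-1}$ whose equations have degree at least $\delta-1$ and
which has at least $\max(2,\kappa+1)$ nonconstant marks.
\end{proposition}

\begin{proof}
We may assume that $(C;h)$ is the outcome of a sequence of steps along $x$. Let
$Y_1,Y_2,Y_3$ be the floors of the last three steps on equations, in
chronological order. From the first of these three steps onward, the outcome of
each step has equations of degree at least $\delta-2\ge5$. Hence each $Y_t$ is a
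connected curve, and $x$ has at least five zeros on each of these outcomes. The
zeros form at least three orbits under conjugation.

We follow the topology through the steps. A step on an equation removes a tiny
disc around each zero of $x$ on the old curve, and around each zero of $F_i$ on
the floor. It joins the resulting circles by annuli. The zeros of $x$ on the new
curve are the zeros of $G$ on the floor. The zeros of the marks on the old curve
and on the floor persist. A step on the mark $h_j$ keeps the curve and moves the
zeros of $h_j$ slightly. It also creates a new zero of $h_j$ close to each zero
of $x$. Later steps are so small that they do not disturb these zeros.

Let $Y_t^\circ$ be the floor $Y_t(\CC)$ with small discs removed around the zeros
of the forms $F_i$ and $G$ used in its step. Then $C(\CC)$ contains disjoint
invariant copies of $Y_1^\circ,Y_2^\circ,Y_3^\circ$. For $t=1,2$, the circles of
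$Y_t^\circ$ around the zeros of its $G$ are joined by annuli to the circles of
$Y_{t+1}^\circ$ around the zeros of its $F_i$. The circles of $Y_3^\circ$ around
the zeros of its $G$ are capped by discs. Write $\Sigma_t$ for the part of
$K(C;h)$ that comes from $Y_t^\circ$. This is a connected surface.

Suppose that a step on a mark $h_j$ occurs between the steps with floors $Y_t$
and $Y_{t+1}$. Then every annulus between these floors contains a zero of $h_j$.
Choose three annuli in distinct orbits. Their images in $K(C;h)$ are disjoint and
connected, and each is adjacent to all of
\[ \Sigma_t,\qquad \Sigma_{t+1},\qquad v_j. \]
So $K(C;h)$ contains a copy of $K_{3,3}$, which is impossible. Next, suppose that
steps on two distinct marks $h_j,h_l$ occur after the step with floor $Y_3$. Then
every capping disc contains zeros of both marks. Three discs in distinct orbits
form a $K_{3,3}$ together with
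\[ \Sigma_3,\qquad v_j,\qquad v_l. \]
This is also impossible.

We conclude that all marks, with at most one exception, are unchanged from the
step with floor $Y_1$ onward. Thus at least $\kappa-1$ marks are nonconstant at
all three steps. By B\'ezout's Theorem, each of them has zeros on $Y_1$, $Y_2$
and $Y_3$. If $\kappa\ge4$, then three of their vertices form a $K_{3,3}$
together with $\Sigma_1,\Sigma_2,\Sigma_3$. This proves $\kappa\le3$.

Now consider the marked floor $(Y_2;F_i,G,h)$. It is of Harnack type, and its
equations have degree at least $\delta-1$. The marks $F_i$ and $G$ are
nonconstant, and so are at least $\kappa-1$ of the $h_j$. The surface in its
complex is $\Sigma_2$, and the edges at the vertices $v_j$ are present in
$K(C;h)$. Pick an interior point of $\Sigma_1$. Join it to each rim of $F_i$ in
$\Sigma_2$ by an arc through the corresponding annulus, so that the arcs meet
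only at the chosen point. Do the same in $\Sigma_3$ for the rims of $G$. This
embeds $K(Y_2;F_i,G,h)$ in $K(C;h)$. Hence the marked floor is planar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Suppose that $X$ is maximal and of Harnack type. Passing to a seam lowers the
dimension by one and keeps the number of equations. Passing to a core lowers the
dimension by two and adds an equation. In either case the smallest degree drops
by at most one. After $\lfloor m/2\rfloor$ such passages we reach a curve $C$ of
Harnack type. It has $r+\lfloor(m-1)/2\rfloor\ge4$ equations, all of degree at
least $10$.

By Lemma~\ref{lem:descent}, conjugation acts trivially on $H^1(C(\CC))$. A curve
of genus at least two with this property is maximal; see
\cite[Sections~3--4]{GH}. So $C$ is planar, as a curve without marks. Three
applications of Proposition~\ref{prop:marks} give planar marked curves of Harnack
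type with at least $2$, $3$ and $4$ nonconstant marks. Their equations have
degree at least $9$, $8$ and $7$. The last of these curves lies in a projective
space of dimension at least two. This contradicts the bound $\kappa\le3$ in the
same proposition.
\end{proof}

\section{Parity in a Maximal Patchwork}\label{sec4}

Let $P\subset\RR^n$ be a smooth lattice polytope. A {\em primitive patchwork}
consists of a unimodular triangulation $T$ of $P$ and a sign function
$\varepsilon\colon P\cap\ZZ^n\to\FF$. It defines a hypersurface $X_\varepsilon$
in the real toric variety of $P$. If $T$ is regular, then Viro's Theorem
identifies $X_\varepsilon$ with the real part of an algebraic hypersurface. In
general, we call the patchwork {\em maximal} if $X_\varepsilon$ has the same
total Betti number as a general complex hypersurface with Newton polytope $P$.

We identify the faces of $T$ with their vertex sets. A face is {\em interior} if
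it lies in no facet of $P$. It is {\em doubly interior} if it contains two
disjoint interior faces. The purpose of this section is to prove the following
bound.

\begin{theorem}\label{thm:star}
In a maximal primitive patchwork, a doubly interior face with $K\le n-1$ vertices
lies in at most $2^{n+1-K}$ simplices of dimension $n$.
\end{theorem}

We first recall the chain complex of \cite{RS}, in the form given in \cite{BLR}.
For a face $Q$ of $P$, let $M_Q$ be the lattice parallel to $Q$, reduced modulo
$2$. Its dual space $O_Q$ is the set of orthants. For a simplex $\sigma\subset Q$
of $T$, the orthants where $\sigma$ has constant sign form the affine subspace
\[
 E_Q(\sigma)=\{\,s\in O_Q:\ s(v-w)=\varepsilon(v)+\varepsilon(w)
 \ \hbox{ for all } v,w\in\sigma\,\}
\]
of codimension $\dim\sigma$. Let $S(Q,\sigma)$ be the space of functions
$O_Q\to\FF$ that vanish on $E_Q(\sigma)$. The homology of $X_\varepsilon$ is
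computed by $\mathcal C=\bigoplus S(Q,\sigma)$, graded by $\dim Q-\dim\sigma$.
The differential $\partial$ is the sum of two kinds of maps. These are the
inclusions $S(Q,\sigma)\to S(Q,\sigma\cup w)$, and, for each facet $Q'$ of $Q$
that contains $\sigma$, summation over the fibers of $O_Q\to O_{Q'}$.

Let $\mathcal C_p\subset\mathcal C$ be the subcomplex whose $(Q,\sigma)$-component
consists of the polynomials of degree at most $\dim Q-p$. The leading forms of
degree $j=\dim Q-p$ of the elements of $S(Q,\sigma)$ make up the space
$\sum_e e\wedge\bigwedge^{j-1}M_Q$, where $e$ runs over the edge vectors of
$\sigma$. Under $\bigwedge^jM_Q\simeq\bigwedge^pO_Q$, this space becomes
$\sum_e\bigwedge^pe^\perp$, and summation over fibers becomes the projection
$\bigwedge^pO_Q\to\bigwedge^pO_{Q'}$. So $\mathcal C_p/\mathcal C_{p+1}$ is the
complex of tropical chains with coefficients in $\mathcal F_p$.

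The $q$-th homology of this quotient has dimension $h^{p,q}$, the Hodge number of
the complex hypersurface. This is proved in \cite{ARS} for regular $T$ and in
\cite{BLR} for all $T$. Hence, for a maximal patchwork, the spectral sequence of
the filtration degenerates at the first page. We use this in the following form:
\begin{equation}\label{eq:lift}
 \hbox{if $z\in\mathcal C_p$ and $\partial z\in\mathcal C_{p+1}$, then
 $\partial z=\partial z'$ for some $z'\in\mathcal C_{p+1}$.}
\end{equation}

We abbreviate $E=E_P$. An $\FF$-valued function $\varphi$ on the faces with $k+1$
vertices is {\em balanced} if
\[ \sum_w\varphi(\tau\cup w)\,\mu(w-t)=0 \]
for every face $\tau$ with $k$ vertices, every $t\in\tau$, and every $\mu\in O_P$
that is constant on $\tau$. The sum runs over the vertices $w$ in the link of
$\tau$.

\begin{lemma}\label{lem:weight}
Consider a maximal primitive patchwork, an interior face $F$ with $k\le n-1$
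vertices, an orthant $s_0\in E(F)$, and a balanced function $\varphi$ on the faces
with $k+1$ vertices. Then $\,\sum\varphi(F\cup w)=0$, where the sum runs over all
$w$ in the link of $F$ with $s_0\in E(F\cup w)$.
\end{lemma}

\begin{proof}
Set $j=\dim E(F)=n+1-k$. We use simplicial cochains on $T$ whose coefficients are
functions on $O_P$, and we write ${\rm d}$ for the coboundary. Every function on
an affine subspace of dimension $l$ extends to a polynomial of degree at most
$l$. Choose $f$ of degree at most $j$ whose restriction to $E(F)$ is the
indicator function of $s_0$. For each $w$ in the link of $F$, choose $f_w$ of
degree at most $j-1$ that agrees with $f$ on $E(F\cup w)$. Put
\[
 y=\sum_w f_w\,[F\cup w],\qquad
 z={\rm d}(f\,[F])+y=\sum_w(f+f_w)\,[F\cup w].
\]
Then $z\in\mathcal C_{n-j}$. Since only interior faces occur in $z$, we have
$\partial z={\rm d}z={\rm d}y\in\mathcal C_{n-j+1}$.

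Take $z'$ from (\ref{eq:lift}), in the same homological degree as $z$. Let $z''$
be its part with $Q=P$. Then ${\rm d}z''={\rm d}y$. So $y+z''$ is a cocycle of
degree $k\ge1$ with coefficients in the space of polynomials of degree at most
$j-1$. Since $P$ is contractible, we have $y+z''={\rm d}u$ for a cochain $u$ with
coefficients in the same space.

Define a linear functional on cochains of degree $k$ by
\[ \Phi(g\,[\sigma])=\varphi(\sigma)\sum_{s\in E(\sigma)}g(s). \]
The sum in the lemma is $\Phi(y)$. We have $\Phi(z'')=0$, because the coefficient
of $\sigma$ in $z''$ vanishes on $E(\sigma)$. It remains to show that
$\Phi({\rm d}u)=0$.

Consider a term $g\,[\tau]$ of $u$, and fix $t\in\tau$. Since
$\deg g<j=\dim E(\tau)$, the values of $g$ on $E(\tau)$ sum to zero. Hence
$\mu=\sum_{s\in E(\tau)}g(s)\,s$ is constant on $\tau$, and
\[
 \sum_{s\in E(\tau\cup w)}g(s)
 \,=\sum_{s\in E(\tau)}g(s)\bigl(1+\varepsilon(w)+\varepsilon(t)+s(w-t)\bigr)
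 \,=\,\mu(w-t).
\]
As $\varphi$ is balanced, this gives $\Phi({\rm d}(g\,[\tau]))=0$.
\end{proof}

An interior face $\rho$ with $n$ vertices lies in two $n$-simplices $\rho\cup p$
and $\rho\cup q$. By unimodularity, there are unique integers $a_v$ with
$\,p+q=\sum_{v\in\rho}a_v\,v\,$ and $\,\sum_{v\in\rho}a_v=2$.

\begin{proposition}\label{prop:parity}
In a maximal primitive patchwork, suppose that $\rho$ is the disjoint union of
two interior faces $F$ and $G$. Then
\begin{equation}\label{eq:parity}
 \sum_{v\in F}a_v\ \equiv\ \varepsilon(p)+\varepsilon(q)
 +\sum_{v\in\rho}a_v\,\varepsilon(v)\pmod 2 .
\end{equation}
\end{proposition}

\begin{proof}
The fan over $T\times\{1\}$ defines a smooth toric variety of dimension $n+1$.
Write $D_v$ for its toric divisors, and set $D_\sigma=\prod_{v\in\sigma}D_v$.
Since $G$ is interior, its orbit closure $W$ is complete. It has dimension
$|F|+1$. For faces $\sigma$ with $|F|+1$ vertices, we define $\varphi(\sigma)$ to
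be the intersection number $D_\sigma\cdot W$ modulo $2$.

This function is balanced. Indeed, $w\mapsto\mu(w-t)$ lifts to an integral affine
function $\ell$ that vanishes on the unimodular simplex $\tau$. The divisor
$\sum_w\ell(w)D_w$ is principal, so its product with $D_\tau\cdot W$ is zero. Only
the vertices in the link of $\tau$ contribute to this product.

Fix $s_0\in E(F)$ and $t\in F$, and set
$\lambda(w)=1+\varepsilon(w)+\varepsilon(t)+s_0(w-t)$. The cycle $D_F\cdot W$ is
the toric curve $C_\rho$ of $\rho$. Lemma~\ref{lem:weight} says that
$\sum_{w\notin F}\lambda(w)\,D_w\cdot C_\rho\equiv0$. The function $\lambda$ equals
$1$ on $F$, and it differs from $\varepsilon$ by an affine function. Therefore
\[
 \sum_{v\in F}D_v\cdot C_\rho\ \equiv\ \sum_w\lambda(w)\,D_w\cdot C_\rho
 \ \equiv\ \sum_w\varepsilon(w)\,D_w\cdot C_\rho \pmod 2 .
\]
The number $D_w\cdot C_\rho$ is $1$ for $w\in\{p,q\}$, it is $-a_w$ for
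$w\in\rho$, and it is $0$ otherwise. This gives (\ref{eq:parity}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $\sigma$ be the given face, and let $F,G\subset\sigma$ be disjoint and
interior. Consider a face $\rho\supset\sigma$ with $n$ vertices, and a vertex
$v\in\rho\setminus\sigma$. Both $F$ and $F\cup v$ have interior complements in
$\rho$. Comparing the two congruences (\ref{eq:parity}) shows that $a_v$ is even.

The faces that contain $\sigma$ form a smooth complete fan of dimension
$j=n+1-K$ in the quotient lattice. By the previous paragraph, the two rays
opposite to any wall of this fan agree modulo $2$. So all maximal cones reduce to
the same basis of $\FF^j$. We color the rays by the $j$ elements of this basis.
For each color $i$, exchanging the ray of that color defines an involution $s_i$
on the set of maximal cones. These involutions act transitively, because the fan
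is complete.

A cone of codimension two in our fan corresponds to a smooth complete toric
surface. Its boundary curves have self-intersection numbers $-a_v$, which are
even. The projective plane has self-intersection $1$, and a surface with five or
more rays has a boundary curve with self-intersection $-1$; see
\cite[Section~2.5]{Ful}. So our surface has exactly four rays. This says that the
$s_i$ commute. Hence $(\ZZ/2\ZZ)^j$ acts transitively on the maximal cones, and
there are at most $2^j$ of them.
\end{proof}

\section{Counting Simplices}\label{sec5}

We now let $P$ be the product of the dilated standard simplices
$d_i\Delta_{a_i}$, where $1\le a_i\le cn$ and $c=10^{-11}$. In particular,
$n\ge10^{11}$. The polytope $P$ has at most $2n$ facets. A unimodular
triangulation $T$ of $P$ has $V=n!\,{\rm vol}(P)$ simplices of dimension $n$. We
fix the $a_i$ and let $\min d_i$ tend to infinity. All error terms $o(V)$ are
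uniform in $T$.

The faces of $T$ with $p$ vertices have distinct barycenters, and these lie in
$P\cap\frac1p\ZZ^n$. This set has
\begin{equation}\label{eq:points}
 \frac{p^n}{n!}\,V+o(V)
\end{equation}
elements. After rescaling $P$ to $\prod_i\Delta_{a_i}$, they become uniformly
distributed. The number of faces of $T$ in the boundary of $P$ is $o(V)$, because
each facet of $P$ has normalized volume $O(V/\min d_i)$.

We begin by splitting each $n$-simplex into two faces. This device is familiar
from shellings, and it was used for patchworks by Itenberg and Shustin \cite{IS}.

\begin{lemma}\label{lem:split}
Each $n$-simplex $\Delta$ of $T$ can be written as a disjoint union of nonempty
faces $\Delta_+$ and $\Delta_-$, in such a way that both maps
$\Delta\mapsto\Delta_+$ and $\Delta\mapsto\Delta_-$ are injective.
\end{lemma}

\begin{proof}
Fix a generic vector $y\in\RR^n$, and write $y=\sum_{v\in\Delta}c_v\,v$ with
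$\sum_vc_v=0$. All $c_v$ are nonzero. Let $\Delta_\pm$ consist of the vertices
with $\pm c_v>0$. If $b$ is the barycenter of $\Delta_\pm$, then $b\mp\epsilon y$
lies in the interior of $\Delta$ for small $\epsilon>0$. So either face determines
$\Delta$.
\end{proof}

We call an interior face {\em sparse} if it contains no interior face with at
most $n/10$ vertices. The product structure of $P$ forces sparse faces to be rare.

\begin{lemma}\label{lem:sparse}
The number of sparse faces of $T$ is at most $\,(n+1)\,e^{n+1}\,3^{-n}\,V+o(V)$.
\end{lemma}

\begin{proof}
For each facet $B$ of $P$, let $z_B$ be the affine function that vanishes on $B$
and has maximum $1$ on $P$. These are the barycentric coordinates on the factors.
Let $\sigma$ be a sparse face with barycenter $b$. The proportion of vertices of
$\sigma$ outside $B$ is at least $z_B(b)$.

Draw $s=\lfloor n/100\rfloor$ vertices of $\sigma$ independently and uniformly.
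The expected number of facets that contain all of them is at most
$\sum_B\exp(-s\,z_B(b))$. For each such facet, add a vertex of $\sigma$ outside
it. The result is an interior face, so it has more than $n/10$ vertices. Therefore
\[ \sum_B\exp(-s\,z_B(b))\ >\ 0.09\,n . \]
The facets with $z_B(b)>700/n$ contribute at most $2n\,e^{-6.9}<0.003\,n$ to this
sum. Hence at least $l=\lceil n/12\rceil$ facets satisfy $z_B(b)\le700/n$.

We bound the probability of this event for a uniformly random point of $P$. In
$\Delta_a$, the joint density of $j\le a$ barycentric coordinates is at most
$a^j$. It cannot happen that all $a+1$ coordinates are at most $700/n$, since
$a\le cn$. The factors are independent. So, for $l$ given facets, the probability
is at most $(700c)^l$. The total probability is at most
\[
 \binom{2n}{l}(700c)^l\ \le\ (24e\cdot700c)^l\ \le\ 3^{-12l}\ \le\ 3^{-n}.
\]
By (\ref{eq:points}) and uniform distribution, the number of sparse faces with $p$
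vertices is at most $3^{-n}p^nV/n!+o(V)$. We sum over $p\le n+1$ and use
$p^n/n!\le e^{p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:viro}]
Set $K=\lfloor n/5\rfloor$. Call an $n$-simplex $\Delta$ {\em good} if both
$\Delta_+$ and $\Delta_-$ are interior and not sparse. By Lemmas~\ref{lem:split}
and~\ref{lem:sparse}, the number of good simplices is at least
\[
 \bigl(1-2(n+1)\,e^{n+1}\,3^{-n}\bigr)V-o(V)\ \ge\ \tfrac34\,V-o(V).
\]
A good simplex contains two disjoint interior faces with at most $n/10$ vertices
each. So it contains a doubly interior face with exactly $K$ vertices.

Suppose that $T$ carries a maximal sign function. By (\ref{eq:points}) and
Theorem~\ref{thm:star}, the number of good simplices is at most
\[
 2^{n+1-K}\,\frac{K^n}{n!}\,V+o(V)\ \le\
 4\Bigl(\frac{2^{4/5}\,e}{5}\Bigr)^{\!n}V+o(V)\ \le\ \tfrac14\,V+o(V).
\]
Here we used $n!\ge(n/e)^n$ and $2^{4/5}e/5<0.95$. The two bounds contradict each
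other once $\min d_i$ is large.
\end{proof}

\begin{remark}
Theorem~\ref{thm:star} holds for every smooth polytope, including the simplex. It
is Lemma~\ref{lem:sparse} that does not carry over to $\PP^n$, since a typical
point of $\Delta_n$ has most of its coordinates of order $1/n$. So our results
leave two questions open. Is there a maximal primitive patchwork of large degree
in $\PP^8$? Is there a maximal curve of multidegree $(d,d,d,d)$ in $\PP^5$ for
every $d$? By Theorem~\ref{thm:harnack}, examples of large degree cannot be of
Harnack type.
\end{remark}

\end{document}
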